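\documentclass[journal, onecolumn, romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\un}{\underline}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}
\title{Capacity of the Deletion Channel with a Large Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the channel that deletes each symbol of a $q$-ary sequence
independently with probability $d$. A single-letter expression is shown to equal its
capacity up to $O(q^{-1/20}\ln q)$ nats per received symbol, uniformly in $d$. It follows
that as $d\to1$ the capacity per received symbol is $\ln q-\ln\ln q-2+\ln 2$, up to a term
that vanishes for large $q$. It also follows that the capacity is not a convex function of
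$d$ for any $q\ge 2^{256}$. Thus the convexity conjectured for the binary deletion channel
fails for large alphabets. The binary case remains open.

The proofs decompose the mutual information using an auxiliary sequence that counts the
survivors in groups of equal input symbols. When the groups are the input runs, the
decomposition gives an achievable rate. When a group consists of all the occurrences of one
letter, it gives a converse, in which interleaving different letters incurs a penalty term.
A lower bound on this penalty shows that interleaving is of almost no use, so that the two
bounds nearly coincide.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a channel whose input symbols come from an alphabet of size $q$, and which does one
of two things to each symbol:
\begin{itemize}
\item With probability $d$, it drops the symbol and leaves no mark in its place.
\item With probability $p=1-d$, it delivers the symbol unchanged.
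\end{itemize}
The choices are independent, and the delivered symbols keep their order. This is the
$q$-ary deletion channel. We write $C(d)$ for its capacity in nats per input symbol. Since a
fraction $p$ of the input arrives, $C(d)/p$ is the capacity per received symbol.

Large alphabets arise when a symbol is a packet and packets are lost in a congested buffer
\cite{DG06}. A packet of $32$ bytes corresponds to $q=2^{256}$. A receiver that knew which
packets were lost could achieve $p\ln q$, so $p\ln q-C(d)$ is the least possible cost of
synchronization. This cost was bounded in \cite{DG06}, but its value has remained unknown.
The uncertainty is greatest for $d$ near $1$.

A second open question concerns the shape of the capacity curve. Dalai \cite{Dalai11}
conjectured that $C(d)$ is convex for the binary channel, and Rahmati and Duman \cite{RD15}
proved an inequality that differs from convexity by an entropy term. The same question can
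be asked for every $q$. To answer it by way of bounds, one needs upper and lower bounds that
are very close to each other.

In this paper, we obtain such bounds for large $q$. Let $K$ be a random run length, let $S$
be the number of symbols of that run that survive, and let $\pi=\Pr(S\ge1)$. We show that
\begin{equation}\label{eq:main}
C(d)=\sup_{K}\frac{I(K;S)+\pi\ln q-h(\pi)}{\E K}+O\big(p\,q^{-1/20}\ln q\big)
\end{equation}
as $q\to\infty$, with a constant that does not depend on $d$. Here $h$ is the binary entropy
function.

The underlying idea is taken from Venkataramanan, Tatikonda and Ramchandran \cite{VTR13}.
They introduce an auxiliary sequence that restores the correspondence between input and
output runs. The mutual information then splits into a tractable rate and a penalty term,
and they bound the penalty by counting ambiguous local patterns. They use this to obtain
achievable rates for Markov inputs. A converse must cover all inputs, including those with
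no useful run structure. We therefore attach the auxiliary sequence to letters instead of
runs. The penalty term then appears with a negative sign, and a lower bound on it becomes an
upper bound on the capacity.

Our results are as follows.
\begin{enumerate}
\item Theorems \ref{thm:lb} and \ref{thm:ub} establish \eqref{eq:main}, with explicit error
terms.
\item Theorem \ref{thm:rep} shows that repeating every symbol a fixed number of times is
optimal to within $O(1/\ln q)$ nats per received symbol. It also determines the behavior of
$C(d)/(1-d)$ as $d\to1$, up to $O(q^{-1/20}\ln q)$.
\item Theorem \ref{thm:convex} shows that $C(d)$ is not convex for any $q\ge2^{256}$. For
large $q$, convexity fails on at least $\lfloor q^{1/50}\rfloor$ non-overlapping intervals.
\end{enumerate}

\subsection{Related Work}
\emph{Non-binary Deletion Channels}: Diggavi and Grossglauser \cite{DG06} showed that
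i.i.d.\ codebooks achieve $\ln\frac{q}{q-1}+p\ln(q-1)-h(p)$ for $p>1/q$, and improved this
rate with Markov codebooks. Further bounds appear in \cite{MTL12,TNB26}. It is noted in
\cite{VTR13} that the Markov lower bounds derived there extend to larger alphabets, but no
converse is proved. For large even $q$, the strongest converse we know is
$C(d)\le C_{\mathrm{bin}}(d)+p\ln(q/2)$, where $C_{\mathrm{bin}}$ is the binary capacity
\cite{RD15}. This bound is never below $p(\ln q-\ln2)$. By Theorem \ref{thm:rep}, it exceeds
the capacity by $\ln\ln q-O(1)$ nats per received symbol as $d\to1$.

\emph{Other Related Work}: The numerical bounds for the binary channel have recently been
tightened \cite{PR26,Pap26,Soy26,AD26}; earlier results are surveyed in \cite{Mit09,CR21}.
Several of our tools have precedents. Long runs are used for high deletion probabilities in
\cite{MD06}. Memoryless run-length channels with an input cost appear in
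\cite{Mit08,DMP07}. Block boundaries are revealed to the decoder in \cite{FD10}. Describing
a word by its distinct letters and its pattern of repetitions is a standard device in
compression over large alphabets \cite{OSZ04}.

Section \ref{sec:prelim} collects definitions and tools, and Section \ref{sec:schemes}
explains the results informally. Sections \ref{sec:lb} and \ref{sec:ub} prove the lower and
upper bounds. Section \ref{sec:shape} evaluates them and disproves convexity. Section
\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}
\emph{Notation}: Logarithms are natural, and underlined letters denote sequences. We assume
$0<d<1$ and write
\[ L=\ln q,\qquad p=1-d,\qquad \lambda=-\ln d. \]
Note that $p\le\lambda\le p/d$. The pmf of the $\Bin(m,p)$ distribution is $b_m$, and
\[ \pi_m=1-d^m,\qquad \rho_m=\sum_{s\ge1}(s-1)b_m(s)=pm-\pi_m. \]
Among $m$ copies of a letter, $\pi_m$ is the probability that some copy survives, and
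$\rho_m$ is the expected number of survivors after the first.

\begin{defi}\label{def:F}
Let $K$ be a positive integer-valued random variable with finite support. Given $K$, let
$S\sim\Bin(K,p)$, and put $\pi=\Pr(S\ge1)$. Define
\[ \Psi(K)=I(K;S)+\pi L-h(\pi),\qquad F=\sup_K\frac{\Psi(K)}{\E K}. \]
For the constant $K=m$, write $\phi(m)=\Psi(K)=\pi_mL-h(\pi_m)$ and $R_m=\phi(m)/m$.
\end{defi}
Since $H(S)=h(\pi)+\pi H(S\mid S\ge1)$, we also have
\begin{equation}\label{eq:Psi}
\Psi(K)=\pi\big(L+H(S\mid S\ge1)\big)-H(S|K).
\end{equation}

\begin{fact}\label{fact:dob}
Let $C_n=\frac1n\max I(\un X;\un Y)$, where $\un X$ ranges over random inputs of length $n$
and $\un Y$ is the output. Then $C(d)=\lim_nC_n=\inf_nC_n$.
\end{fact}
\begin{IEEEproof}
The first equality is Dobrushin's coding theorem \cite{Dob67}. Revealing the boundary
between the outputs of two consecutive blocks gives $(n+n')C_{n+n'}\le nC_n+n'C_{n'}$.
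Fekete's lemma then gives the second equality.
\end{IEEEproof}

Let $\un S$ be any auxiliary sequence. Expanding $H(\un S,\un Y|\un X)$ in both orders gives
the decomposition used for both of our bounds:
\begin{equation}\label{eq:decomp}
I(\un X;\un Y)=H(\un Y)-H(\un S|\un X)+H(\un S|\un X,\un Y)-H(\un Y|\un X,\un S).
\end{equation}

\subsection{Technical Lemmas}
\begin{lem}\label{lem:gibbs}
For a discrete random variable $Z$ and a function $c$,
\[ H(Z)\le\E\,c(Z)+\ln\sum_ze^{-c(z)}. \]
If $Z$ is a non-negative integer, then $H(Z)\le1+\ln(1+\E Z)$.
\end{lem}
\begin{IEEEproof}
The relative entropy between the law of $Z$ and the pmf proportional to $e^{-c}$ is
non-negative. For the second claim, use the geometric pmf with mean $\E Z$.
\end{IEEEproof}

\begin{lem}[Binomial case of {\cite[Thm.~1]{KHJ05}}]\label{lem:khj}
For every $j\ge1$, $D\big(\Bin(j,p)\,\|\,\Poi(jp)\big)\le p^2/d$.
\end{lem}

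\section{Coding Schemes}\label{sec:schemes}
This section gives intuition for \eqref{eq:main}. It is heuristic, and the later proofs do
not depend on it.

\subsection{Repetition}
With a large alphabet, the nearby symbols of a random codeword are distinct. The input and
output together then reveal the deletion pattern, and the decoder pays for all of its
entropy. The rate is about $R_1=pL-h(p)$.

Now send each letter $m$ times. Some letters arrive more than once, and each extra arrival
wastes $L$ nats. In exchange, the decoder need not learn which copy survived, which saves
about $\ln m$ nats. The two effects are comparable when $p=\theta/L$ with $\theta$ fixed. In
that regime,
\begin{equation}\label{eq:heur}
L R_m\approx\theta\,(L-\ln L-1+\ln m)+\theta\ln\theta-\tfrac12(m-1)\theta^2 .
\end{equation}
Length $m\ge2$ is the best choice when $2\ln\frac{m+1}{m}<\theta<2\ln\frac{m}{m-1}$. The
second derivative of the right side of \eqref{eq:heur} in $\theta$ is $1/\theta-(m-1)$. For
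$m\ge3$, it is negative on this whole range. So $\max_mR_m$ contains a succession of concave
arcs, and the capacity cannot be convex if it follows them closely enough.

\subsection{Interleaving}
The converse has to exclude inputs in which the copies of a letter are not adjacent. Compare
the inputs
\[ aabb\qquad\text{and}\qquad abab. \]
The second can produce outputs such as $aba$, whose shape could be used to carry additional
information. This requires three survivors, so it has probability of order $p^3$. On the
other hand, suppose that one $a$ and one $b$ survive. The first input always gives $ab$,
while the second gives $ab$ or $ba$ at random. This noise occurs with probability of order
$p^2$. For small $p$, interleaving therefore loses more than it gains. Lemma
\ref{lem:penalty} makes this comparison for an arbitrary input.

\section{Lower Bound}\label{sec:lb}
Let $q\ge3$, and fix $K$ as in Definition \ref{def:F}. The input $\un X$ consists of $N$
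runs whose lengths are independent copies of $K$. Independently of the lengths, the letter
of the first run is uniform, and the letter of each later run is uniform among the $q-1$
letters that differ from the preceding one.

Let $\un S=(S_1,\ldots,S_N)$, where $S_j$ is the number of survivors of run $j$. Its zeros
mark the deleted runs, as in the augmented output of \cite{VTR13}. The output is a function
of $(\un X,\un S)$, so \eqref{eq:decomp} becomes
\begin{equation}\label{eq:lbdecomp}
I(\un X;\un Y)=\underbrace{H(\un Y)-NH(S|K)}_{\text{rate when $\un S$ is also decoded}}
+\underbrace{H(\un S|\un X,\un Y)}_{\ge\,0}.
\end{equation}

\begin{lem}\label{lem:HYlow}
With $\eta=1/(q-1)$,
\[ H(\un Y)\ge N\pi\big(\ln(q-1)+H(S\mid S\ge1)\big)-Np\,h(\eta)\,\E K . \]
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:HYlow}. \end{IEEEproof}

\begin{thm}\label{thm:lb}
For all $q\ge3$ and $0<d<1$,
\[ C(d)\ge F-p\,\frac{L+2}{q-1}. \]
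\end{thm}
\begin{IEEEproof}
We have $\pi\le p\,\E K$, $\ln(q-1)\ge L-\eta$ and $h(\eta)\le\eta(L+1)$. Lemma
\ref{lem:HYlow}, \eqref{eq:lbdecomp} and \eqref{eq:Psi} therefore give
\[ I(\un X;\un Y)\ge N\big(\Psi(K)-p\,\eta(L+2)\,\E K\big). \]
The length $T$ of $\un X$ is at least $N$ and takes $O(N)$ values. By Fact \ref{fact:dob},
\[ I(\un X;\un Y)\le H(T)+\E[TC_T]=N\,C(d)\,\E K+o(N). \]
Let $N\to\infty$, and take the supremum over $K$.
\end{IEEEproof}

\section{Upper Bound}\label{sec:ub}
From now on we assume $q\ge2^{256}$, so that $L>177$. Set
\[ t=\frac{L}{20},\qquad \delta=\frac{t+3}{e^t-1},\qquad
m_0=\max\Big\{1,\Big\lfloor\frac{1}{p(2t+1)}\Big\rfloor\Big\}. \]
Then $\frac{L+2}{q-1}<\delta<0.0017$ and $\delta=O(q^{-1/20}\ln q)$. Call a positive integer
$m$ \emph{short} if $m\le m_0$, and \emph{long} otherwise. Thus
\begin{equation}\label{eq:short}
pm\le\frac1{2t+1}<\frac1{18}\ \text{ for short } m\ge2,\qquad
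m\ge2\ \text{ and }\ pm>\frac1{2t+1}\ \text{ for long } m.
\end{equation}
Let $F_0\le F$ be the supremum of $\Psi(K)/\E K$ over those $K$ that take only short values.

Let $\un X$ be an arbitrary random input of length $n$. The \emph{multiplicity} $m_a$ of a
letter $a$ is its number of occurrences in $\un X$. The auxiliary sequence is now
$\un S=(S_a)_a$, where $S_a$ is the number of occurrences of $a$ in $\un Y$. Given $\un X$,
the $S_a$ are independent and $S_a\sim\Bin(m_a,p)$. Since $\un S$ is a function of $\un Y$,
\eqref{eq:decomp} becomes
\begin{equation}\label{eq:ubdecomp}
I(\un X;\un Y)=H(\un Y)-\sum_a\E H(b_{m_a})
-\underbrace{H(\un Y|\un X,\un S)}_{\text{penalty term}}.
\end{equation}

We bound the first and last terms using the same statistic. A \emph{break} of the letter $a$
in $\un Y$ is a pair of positions $(i,j)$ with $j>i+1$ such that $Y_i=Y_j=a$ and no $a$ lies
between them. Let $B_a$ be the number of breaks of $a$. Clearly $B_a\le\max\{S_a-1,0\}$.

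\subsection{Bounding the penalty term}
\begin{lem}\label{lem:penalty}
For every input $\un x$,
\[ H(\un Y\mid\un S,\,\un X=\un x)\ge
\sum_{a:\,m_a\ge1}\frac{d^{\,m_a-1}}{p\,m_a}\,\E[B_a\mid\un X=\un x]. \]
Consequently, $H(\un Y|\un X,\un S)\ge2t\,\E\sum_{a:\,m_a\text{ short}}B_a$.
\end{lem}
\begin{IEEEproof}
We condition on $\un X=\un x$ throughout, and ignore the letters that do not occur in
$\un x$. Call two input positions holding $a$ \emph{separated} if some position between them
holds a different letter and survives. Let $T_a$ be the expected number of unordered pairs
of separated positions holding $a$. Each break of $a$ comes from a different such pair in
which both positions survive. Separation depends only on the other letters, so
\begin{equation}\label{eq:BT}
\E B_a\le p^2T_a.
\end{equation}

Fix an order on the alphabet. Let $\un Y^{\le a}$ and $\un Y^{<a}$ be the subsequences of
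$\un Y$ formed by the letters $\le a$ and $<a$. Let $V_{<a}$ be the set of surviving input
positions that hold letters $<a$, and define $V_{>a}$ in the same way. Each of
$\un Y^{\le a}$ and $V_{<a}$ determines $\un Y^{<a}$. Hence
\begin{equation}\label{eq:chain}
H(\un Y|\un S)=\sum_aH(\un Y^{\le a}\mid\un Y^{<a},\un S)
\ge\sum_aH(\un Y^{\le a}\mid V_{<a},\un S).
\end{equation}

In the term indexed by $a$, keep only the event $S_a=1$. This event has probability
$m_apd^{m_a-1}$ and is independent of $V_{<a}$. On it, given $(V_{<a},\un S)$, the position
$U$ of the surviving $a$ is uniform on the $m_a$ possibilities. The word $\un Y^{\le a}$
reveals how many points of $V_{<a}$ precede $U$.

Every pmf $(w_i)$ has entropy at least $1-\sum_iw_i^2$, because $-\ln w\ge1-w$. So the
conditional entropy of the revealed number is at least the probability that a point of
$V_{<a}$ lies between two independent uniform positions $U,U'$ holding $a$. Using this in
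\eqref{eq:chain},
\[ H(\un Y|\un S)\ge\sum_am_apd^{m_a-1}
\Pr(\text{a point of }V_{<a}\text{ lies between }U\text{ and }U'). \]
Reversing the order of the alphabet gives the same bound with $V_{>a}$. The two
probabilities add up to at least $\Pr(U,U'\text{ are separated})=2T_a/m_a^2$. Averaging the
two bounds,
\[ H(\un Y|\un S)\ge\sum_a\frac{p\,d^{m_a-1}}{m_a}\,T_a . \]
Together with \eqref{eq:BT}, this proves the first claim.

For the second claim, note that $B_a=0$ if $m_a=1$. For short $m\ge2$, \eqref{eq:short}
gives $d^{m-1}\ge1-pm\ge2t\,pm$.
\end{IEEEproof}

\subsection{Bounding the output entropy}
The output can be described by listing its letters with their counts, and then listing its
breaks. The next lemma does this at a cost of $2t$ nats per break. For letters of short
multiplicity, Lemma \ref{lem:penalty} cancels this cost.

\begin{lem}\label{lem:HYup}
Suppose $np\le e^t$. Let $Q$ be a pmf on the positive integers with $Q(1)>0$, and let
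$c(s)=-\ln\big(Q(s)+e^{-t(s-1)}\ind_{\{s\ge2\}}\big)$. Then
\[ H(\un Y)\le t+3+\sum_a\E\big[(L+c(S_a))\ind_{\{S_a\ge1\}}+2tB_a\big]. \]
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:HYup}. \end{IEEEproof}

A letter of long multiplicity is already wasteful, even if each of its extra survivors is
credited with $3t+2$ nats.

\begin{lem}\label{lem:long}
For every long $m$, $\ \phi(m)+(3t+2)\rho_m\le mF_0$.
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:long}. \end{IEEEproof}

\begin{thm}\label{thm:ub}
For all $q\ge2^{256}$ and $0<d<1$, we have $C(d)\le F_0+p\delta$. In particular,
\[ |C(d)-F|\le p\delta . \]
\end{thm}
\begin{IEEEproof}
Take $n=\lfloor e^t/p\rfloor$, so that $e^t-1\le np\le e^t$. Let $N_m$ be the expected
number of letters of multiplicity $m$ in $\un X$. Then $\sum_mmN_m=n$. Put
$N=\sum_{m\text{ short}}N_m$. Let $K$ take each short value $m$ with probability $N_m/N$; if
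$N=0$, let $K=1$. Let $S$ and $\pi$ be as in Definition \ref{def:F}, and let $Q$ be the law
of $S$ given $S\ge1$. Since $b_m(1)/\pi_m\ge d^{m-1}$, we have $Q(1)\ge d^{m_0-1}$.

Substitute Lemmas \ref{lem:penalty} and \ref{lem:HYup} in \eqref{eq:ubdecomp}. The breaks of
the letters of short multiplicity cancel. A letter of long multiplicity $m$ has at most
$\rho_m$ breaks in expectation. Thus
\begin{equation}\label{eq:twosums}
I(\un X;\un Y)\le t+3+\sum_{m\text{ short}}N_mG_m+\sum_{m\text{ long}}N_m(G_m+2t\rho_m),
\end{equation}
where $G_m=\pi_mL+\sum_{s\ge1}b_m(s)c(s)-H(b_m)$.

For the first sum, use $c(s)\le-\ln Q(s)$ and \eqref{eq:Psi}:
\[ \sum_{m\text{ short}}N_mG_m\le N\big(\pi L+\pi H(Q)-H(S|K)\big)=N\Psi(K)
\le F_0\sum_{m\text{ short}}mN_m. \]

Now let $m$ be long. For $s\ge2$ we have $c(s)\le t(s-1)$. Also
$c(1)\le(m-1)\lambda\le(m-1)p/d$, so that $b_m(1)c(1)\le2b_m(2)\le2\rho_m$. Since
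$H(b_m)\ge h(\pi_m)$, Lemma \ref{lem:long} gives
\[ G_m+2t\rho_m\le\phi(m)+(3t+2)\rho_m\le mF_0. \]

Hence \eqref{eq:twosums} gives $I(\un X;\un Y)\le nF_0+t+3$ for every input distribution. By
Fact \ref{fact:dob}, $C(d)\le F_0+(t+3)/n\le F_0+p\delta$. The two-sided bound follows from
$F_0\le F$ and Theorem \ref{thm:lb}.
\end{IEEEproof}

\section{The Capacity Curve}\label{sec:shape}
The rate $R_m$ can be written in terms of a function of one variable:
\[ R_m=\lambda f(\lambda m),\qquad f(v)=\frac{(1-e^{-v})L-h(e^{-v})}{v}. \]
If $m_0\ge2$, every short $m$ satisfies $\lambda m\le pm/(1-pm)\le10/L$. We therefore study
$f$ on $(0,10/L]$.

\begin{lem}\label{lem:f}
On $(0,10/L]$,
\[ f''(v)\le-\frac{L^2}{125},\qquad f'(v)\ge\frac1v-\frac L2,\qquad
f'(v)\le\frac1v-0.466L\quad\text{if }v\ge\frac1L. \]
The maximum $f^*$ of $f$ on this interval is attained at a point $v^*\in[2/L,\,2.15/L]$, and
\begin{equation}\label{eq:fstar}
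f^*=L-\ln L-2+\ln2+O\Big(\frac{\ln L}{L}\Big).
\end{equation}
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:f}. \end{IEEEproof}

The next lemma limits the gain from mixing different run lengths.

\begin{lem}\label{lem:poisson}
For every $\nu>0$,
\[ F_0\le\max_{m\text{ short}}\Big\{R_m+p\,\frac{(p(m-1)-\nu)^2}{\nu}\Big\}+\frac{p^3}{d}. \]
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:poisson}. \end{IEEEproof}

\subsection{Comparison with repetition}
\begin{thm}\label{thm:rep}
Let $q\ge2^{256}$.
\begin{enumerate}
\item If $pL\ge5$, then $|C(d)-(pL-h(p))|\le p\delta$.
\item If $pL<5$, then $-p\delta\le C(d)-\sup_mR_m\le p\delta+14p^3L$. The upper bound holds
even when the supremum is restricted to short $m$.
\item Every limit point of $C(d)/(1-d)$ as $d\to1$ is within $\delta$ of $f^*$, which
satisfies \eqref{eq:fstar}.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
The lower bounds in 1) and 2) follow from Theorem \ref{thm:lb}, since $F\ge R_m$ for all
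$m$. If $m_0=1$, then $F_0=R_1=pL-h(p)$, and Theorem \ref{thm:ub} gives the upper bounds.
This covers the case $pL\ge5$.

Suppose $m_0\ge2$, so that $p<1/36$. Let $k$ maximize $R_m$ over short $m$, and take
$\nu=p(k+1)$. We claim that $\nu\ge1.9/L$. If $k=m_0$, this follows from \eqref{eq:short}.
Otherwise $f(\lambda(k+1))\le f(\lambda k)$. As $f$ is strictly increasing on $(0,2/L]$,
this forces $\lambda(k+1)>2/L$, and the claim follows from $p\ge d\lambda$.

Let $m$ be short, and put $j=|m-k|$. By Lemma \ref{lem:f}, the second differences of
$m\mapsto f(\lambda m)$ are at most $-\lambda^2L^2/125$. Since $k$ is a maximizer,
\[ R_k-R_m\ge\frac{\lambda^3L^2}{250}\,j(j-1)\ge0.7\,p^3L\,j(j-1). \]
Lemma \ref{lem:poisson} now gives
\[ F_0\le R_k+p^3L\max_{j\ge0}\big\{0.53(j+2)^2-0.7j(j-1)+0.01\big\}\le R_k+14p^3L, \]
and 2) follows from Theorem \ref{thm:ub}.

For 3), let $d\to1$. Then $\lambda/p\to1$, and every short $m$ has $R_m\le\lambda f^*$. The
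choice $m=\lceil v^*/\lambda\rceil$ gives $R_m/p\to f^*$. The claim now follows from 2).
\end{IEEEproof}

\subsection{Failure of convexity}
In this subsection we regard $R_3$ as a function of $p$. Put
\[ p_-=\frac{0.63}{L},\qquad p_0=\frac{0.715}{L},\qquad p_+=\frac{0.8}{L}. \]
The following lemma says that three repetitions are essentially optimal at $p_\pm$, and that
$R_3$ lies above its chord at the midpoint $p_0$.

\begin{lem}\label{lem:three}
For $p\in\{p_-,p_+\}$, we have $F_0\le R_3(p)+p^3/d$. Moreover,
\[ R_3(p_0)-\tfrac12\big(R_3(p_-)+R_3(p_+)\big)\ge\frac{0.0018}{L}. \]
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:three}. \end{IEEEproof}

\begin{thm}\label{thm:convex}
For every $q\ge2^{256}$, the capacity is not convex in $d$. Specifically,
\begin{equation}\label{eq:nonconvex}
C(1-p_0)\ge\frac{C(1-p_-)+C(1-p_+)}{2}+\frac{1}{2000\ln q}.
\end{equation}
For all sufficiently large $q$, there are at least $\lfloor q^{1/50}\rfloor$ intervals with
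disjoint interiors on each of which $C$ is not convex.
\end{thm}
\begin{IEEEproof}
At $p_\pm$ we have $\delta+p^2/d<0.00173$. By Theorem \ref{thm:ub} and Lemma
\ref{lem:three},
\[ \frac{C(1-p_-)+C(1-p_+)}{2}\le R_3(p_0)-\frac{0.0018}{L}+0.00173\,p_0
\le R_3(p_0)-\frac{0.00056}{L}. \]
Theorem \ref{thm:lb} gives $C(1-p_0)\ge R_3(p_0)-10^{-5}/L$. This proves
\eqref{eq:nonconvex}.

For the second claim, let $k$ be an integer in $[q^{1/50},2q^{1/50}]$. Consider the interval
of values of $d$ for which
\[ \frac{v^*}{k+1/2}\le\lambda\le\frac{v^*}{k-1/2}. \]
These intervals have disjoint interiors. The one indexed by $k$ has length $O(1/(k^2L))$,
and on it $p$ and $\lambda$ are both of order $1/(kL)$. Put $\varepsilon=1/(k^3L)$. Since
$k^2\delta\to0$, the error terms in part 2) of Theorem \ref{thm:rep} are $o(\varepsilon)$ as
$q\to\infty$, uniformly in $k$.

At the interior point $\lambda=v^*/k$ we have $R_k=\lambda f^*$, so
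$C(d)\ge\lambda f^*-o(\varepsilon)$. At either endpoint, every integer $m$ satisfies
$|\lambda m-v^*|\ge\lambda/2$. By Lemma \ref{lem:f}, every short $m$ then has
$f(\lambda m)\le f^*-\lambda^2L^2/1000$. Hence at the endpoints
$C(d)\le\lambda f^*-(c_0-o(1))\varepsilon$ for an absolute constant $c_0>0$.

Finally, the function $d\mapsto\lambda f^*$ has second derivative $f^*/d^2=O(L)$. On the
interval, it differs from its chord by $O(1/(k^4L))=o(\varepsilon)$. So for large $q$, $C$
lies strictly above its own chord at the interior point.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}
Both bounds came from the decomposition \eqref{eq:decomp}. Counting survivors run by run
leaves a correction that favors the code, and it can be dropped. Counting them letter by
letter leaves a correction that works against the code, and it offsets the information
carried by interleaving. What remains in both cases is a memoryless run-length channel.
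Three questions are left open.

\emph{Smaller Alphabets}: We have not decided Dalai's conjecture for $q=2$. Theorem
\ref{thm:convex} shows that it cannot be proved by an argument that applies to all
alphabets. We have not optimized the threshold $2^{256}$, and we do not know the smallest $q$
for which convexity fails.

\emph{The Error Term}: The exponent $1/20$ reflects a compromise. Longer blocks reduce the
cost of revealing their boundaries, but make a break more expensive to describe. A
description that charges each break according to its length may give a better exponent.

\emph{Other Channels}: Lemma \ref{lem:penalty} uses the fact that every output letter is a
copy of an input letter. This remains true for channels with duplications. It fails for
insertions and substitutions, which would need a further auxiliary sequence.

\appendices
\section{Capacity Bounds}
\subsection{Proof of Lemma \ref{lem:HYlow}}\label{app:HYlow}
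Let $\un Z$ list, in order, the letter and the number of survivors of each input run that is
not completely deleted. Let $J$ be the number of entries, so that $\E J=N\pi$.

Given $J$, the listed counts are i.i.d.\ with the law of $S$ given $S\ge1$. Given $\un S$
and the earlier listed letters, each listed letter takes any particular value with
probability at most $\eta$. Indeed, this holds even when the letters of all the earlier
input runs are given. Therefore
\[ H(\un Z)\ge N\pi\big(H(S\mid S\ge1)+\ln(q-1)\big). \]

Let $M$ be the length of $\un Y$, so that $\E M=Np\,\E K$. Flag each output position that
starts an entry of $\un Z$ whose letter equals that of the previous entry. The output and
the flags determine $\un Z$. The expected number $\mu$ of flags is at most
$\eta\,\E J\le\eta\,\E M$. Apply Lemma \ref{lem:gibbs} given $\un Y$, with the i.i.d.\
Bernoulli$(\eta)$ pmf on the flags. Since $\eta\le1/2$,
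\[ H(\un Z|\un Y)\le\mu\ln\frac1\eta+(\E M-\mu)\ln\frac1{1-\eta}\le h(\eta)\,\E M. \]
The lemma follows from $H(\un Y)=H(\un Z)-H(\un Z|\un Y)$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:HYup}}\label{app:HYup}
Let $\un Z$ list the pairs $(a,S_a)$ with $S_a\ge1$, in the order in which the letters first
appear in $\un Y$. Let $J$ be the number of pairs and $M$ the length of $\un Y$. Then
$\E J\le\E M\le e^t$. We have $\sum_{s\ge1}e^{-c(s)}=1+1/(e^t-1)$. Applying Lemma
\ref{lem:gibbs} to $J$, and then to $\un Z$ given $J$,
\begin{equation}\label{eq:HZ}
H(\un Z)\le1+\ln(1+e^t)+\frac{e^t}{e^t-1}+\sum_a\E\big[(L+c(S_a))\ind_{\{S_a\ge1\}}\big].
\end{equation}

The list $\un Z$ and the set of all breaks determine $\un Y$ from left to right. The first
letter is the first one in $\un Z$. For $j\ge2$:
\begin{itemize}
\item If $(i,j)$ is a break for some $i$, then $Y_j=Y_i$.
\item Otherwise, if the count of the letter $Y_{j-1}$ is not yet exhausted and no break
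starts at $j-1$, then $Y_j=Y_{j-1}$.
\item Otherwise, $Y_j$ is the first letter of $\un Z$ that has not yet appeared.
\end{itemize}
Let $B=\sum_aB_a$. The breaks form a subset of the $\binom M2$ pairs of positions, and $M$
is determined by $\un Z$. So the sum of $e^{-2tB}$ over the words with a given list is at
most $(1+e^{-2t})^{\binom M2}$. Since $\E\binom M2\le(np)^2/2\le e^{2t}/2$, Lemma
\ref{lem:gibbs} gives
\[ H(\un Y|\un Z)\le2t\,\E B+\tfrac12. \]
Add this to \eqref{eq:HZ}. The constant terms sum to less than $t+3$, because $t>8$.
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:long}}\label{app:long}
Put $\beta=3t+2$ and $\psi(m)=\phi(m)+\beta\rho_m\ind_{\{m\text{ long}\}}$. For short $m$,
the choice $K=m$ gives $\psi(m)\le mF_0$. By induction, it suffices to prove
$\psi(m)\le\psi(i)+\psi(j)$ for long $m$, where $i=\lfloor m/2\rfloor$ and
$j=\lceil m/2\rceil$.

Write $w=\pi_i\pi_j$. Then $\pi_m=\pi_i+\pi_j-w$ and $\rho_m=\rho_i+\rho_j+w$. The quantity
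$h(\pi_i)+h(\pi_j)-h(\pi_m)$ is the entropy of two independent bits given their logical OR,
so it is at most $\pi_m\ln3$. Hence
\begin{equation}\label{eq:split}
\psi(m)-\psi(i)-\psi(j)\le-(L-\beta)w+\pi_m\ln3
+\beta\big(\rho_i\ind_{\{i\text{ short}\}}+\rho_j\ind_{\{j\text{ short}\}}\big).
\end{equation}

For all $l\ge1$,
\begin{equation}\label{eq:pil}
\pi_l\ge1-e^{-pl}\ge\frac{pl}{1+pl}.
\end{equation}
Together with $ij\ge2m^2/9$ and \eqref{eq:short}, this gives
\[ \frac{\pi_m}{w}=\frac1{\pi_i}+\frac1{\pi_j}-1\le1+\frac{m}{p\,ij}
\le1+\frac{9}{2pm}\le9t+5.5. \]

Next, let $l\in\{i,j\}$ be short. If $l=1$, then $\rho_l=0$. If $l\ge2$, then
\eqref{eq:short} and \eqref{eq:pil} give
\[ \rho_l\le\binom l2p^2\le\frac12\Big(\frac{19}{18}\Big)^2\pi_{l-1}\pi_l\le0.6\,w, \]
where the last step uses $l-1\le i$ and $l\le j$.

The right side of \eqref{eq:split} is therefore at most
\[ w\big(-20t+2.2(3t+2)+1.1(9t+5.5)\big)=w\,(10.45-3.5t)<0 . \]
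\hfill$\blacksquare$

\section{The Capacity Curve}
\subsection{Proof of Lemma \ref{lem:f}}\label{app:f}
Let $g(v)=(1-e^{-v})/v=\int_0^1e^{-vs}\,\mathrm ds$. The integral shows that
$\frac12-\frac v3\le-g'(v)\le\frac12$ and $0<g''(v)\le\frac13$. Direct calculation gives
\begin{align*}
f(v)&=g(v)\big[L+\ln(1-e^{-v})\big]-e^{-v},\\
f'(v)&=\frac1v+g'(v)\big[L+\ln(e^v-1)\big],\\
f''(v)&=-\frac1{v^2}+g''(v)\big[L+\ln(e^v-1)\big]+\frac{g'(v)}{1-e^{-v}}.
\end{align*}
For $v\le10/L$ we have $\ln(e^v-1)<0$. Hence $f'(v)\ge1/v-L/2$. Likewise
$f''(v)\le-L^2/100+L/3$, which is at most $-L^2/125$ since $L>177$.

If also $v\ge1/L$, then $L+\ln(e^v-1)\ge L-\ln L\ge0.97L$ and $-g'(v)\ge0.481$. This gives
$f'(v)\le1/v-0.466L$.

The two bounds on $f'$ place the maximizer of the concave function $f$ in
$[2/L,\,2.15/L]$. Uniformly for $y\in[2,2.15]$, the formula for $f$ gives
\[ f(y/L)=L-\ln L-1+\ln y-\frac y2+O\Big(\frac{\ln L}{L}\Big). \]
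The function $\ln y-y/2$ is largest at $y=2$, which proves \eqref{eq:fstar}.
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}
Let $W_m$ and $Q$ be the $\Bin(m,p)$ and $\Poi(\nu)$ laws, each conditioned to be positive.
Let $A=\ind_{\{S\ge1\}}$. We have $I(K;A)=h(\pi)-\E h(\pi_K)$. Mutual information is at most
the average divergence from any fixed output law, so
\begin{equation}\label{eq:dual}
\Psi(K)=\E\phi(K)+I(K;S|A)\le\E\big[\phi(K)+\pi_KD(W_K\|Q)\big].
\end{equation}

Let $\Delta(x,y)=x\ln(x/y)-x+y$. This function is homogeneous of degree one, and
$0\le\Delta(x,y)\le(x-y)^2/y$. Fix $m$. For $s\ge1$ put $r_s=pm\,e^{-\nu}\nu^{s-1}/s!$, and
let $r=\sum_sr_s$. Then $r_s=rQ(s)$, so
\[ \pi_mD(W_m\|Q)+\Delta(\pi_m,r)=\sum_{s\ge1}\Delta(b_m(s),r_s)
\le\sum_{s\ge1}\Delta(sb_m(s),sr_s). \]
Now $sb_m(s)=pm\,b_{m-1}(s-1)$, and $sr_s$ is $pm$ times the $\Poi(\nu)$ probability of
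$s-1$. Therefore
\[ \pi_mD(W_m\|Q)\le pm\,D\big(\Bin(m-1,p)\,\|\,\Poi(\nu)\big). \]
With $x=p(m-1)$, the last divergence equals $D(\Bin(m-1,p)\|\Poi(x))+\Delta(x,\nu)$, where
the first term is zero if $m=1$. By Lemma \ref{lem:khj}, it is at most
$p^2/d+(x-\nu)^2/\nu$. Substitute this in \eqref{eq:dual} and divide by $\E K$.
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:three}}\label{app:three}
For $p\in[p_-,p_+]$ we have $p<0.0046$ and $0.63\le\lambda L\le0.804$, and $3$ is short.
Apply Lemma \ref{lem:poisson} with $\nu=2p$. Since $\lambda\ge p$, the first claim follows
once we show that
\begin{equation}\label{eq:need}
f(3\lambda)-f(m\lambda)\ge\frac p2(m-3)^2\qquad\text{for all short }m.
\end{equation}
We integrate the bounds on $f'$ from Lemma \ref{lem:f}.

For $m<3$, the left side of \eqref{eq:need} is at least $\ln(3/m)-0.402(3-m)$. This exceeds
$0.29>2p$ for $m=1$, and it exceeds $0.003>p/2$ for $m=2$.

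For $m=3+j$ with $j\ge1$, the left side is at least
\[ 0.466\lambda Lj-\ln(1+j/3)\ge0.293j-\ln(1+j/3). \]
For $j=1$ this exceeds $0.005>p/2$. For $j\ge2$, concavity gives
$\ln(1+j/3)\le\frac j2\ln\frac53\le0.256j$, so the left side is at least $0.037j$. The right
side is at most $jpm/2\le j/36$ by \eqref{eq:short}. This proves \eqref{eq:need}.

For the second claim, differentiate $R_3=(\pi_3L-h(\pi_3))/3$ twice with respect to $p$:
\[ R_3''(p)=-2d\Big(L+\ln\frac{\pi_3}{d^3}\Big)+\frac{3d}{\pi_3}. \]
We have $\pi_3=p(1+d+d^2)\ge3pd$. On $[p_-,p_+]$ it follows that
$\ln(\pi_3/d^3)\ge-\ln L\ge-0.03L$, and so $R_3''(p)\le-1.93L+1/p$.

Put $u=p_+-p_0=0.085/L$. For $0\le z\le u$ we have
$\frac1{p_0-z}+\frac1{p_0+z}\le\frac1{p_-}+\frac1{p_+}\le2.84L$. Taylor's formula now gives
\begin{align*}
R_3(p_0)-\frac{R_3(p_-)+R_3(p_+)}2
&=-\frac12\int_0^u(u-z)\big[R_3''(p_0-z)+R_3''(p_0+z)\big]\,\mathrm dz\\
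&\ge\frac{u^2}{4}\,(3.86-2.84)L\ \ge\ \frac{0.0018}{L}.
\end{align*}
\hfill$\blacksquare$

\end{document}
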